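\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\mmax}{\mu_{\rm max}}
\newcommand{\mmin}{\mu_{\rm min}}
\newcommand{\Lmax}{L_{\rm max}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\baselineskip=15pt

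\title[Inseparable coverings and stability]{Inseparable coverings, tensor products
and stability of pulled back sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f:Y\lra X$ be a finite surjective morphism, not necessarily separable, of normal projective
varieties over an algebraically closed field. We prove that $f^*E$ is slope stable for every slope
stable sheaf $E$ on $X$ if and only if the structure sheaf of $Y\times_X Z$ is slope stable for
every finite covering $Z$ of $X$. The same holds for semistability. The proof rests on a tensor
product theorem which shows, in particular, that in positive characteristic the tensor product of
a semistable sheaf and a strongly semistable sheaf is always semistable.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p\geq 0$, and an irreducible normal
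projective variety $X$ over $k$ with an ample line bundle $H$. By a \emph{covering} of $X$ we mean
a finite surjective morphism $f:Y\lra X$ with $Y$ irreducible and normal. Stability always refers
to the slope defined by $H$ or by its pullback. We say that $f$ \emph{preserves stability} if
$f^*E$ is stable whenever $E$ is, and similarly for semistability. This paper determines the
coverings that do so.

For separable coverings the answer is known. They all preserve semistability. Biswas and
Parameswaran \cite{BP} proved that a separable covering of curves preserves stability exactly when
it is genuinely ramified, meaning that $\cO_X$ is the maximal semistable subsheaf of $f_*\cO_Y$.
They also showed that this is equivalent to the surjectivity of $f$ on \'etale fundamental groups,
and to the connectedness of $Y\times_X Y$. Their theorem was extended to separable coverings in
higher dimensions by Biswas, Das and Parameswaran \cite{BDP}, by Langer \cite[Section 3.1]{La2}, and
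by Patel and Wei{\ss}mann \cite{PW}. For inseparable coverings the basic result is a sufficient
condition, due to Mehta and Ramanathan \cite{MR}, in the case of the Frobenius morphism.

In dimension at least two an inseparable covering need not factor through the Frobenius morphism,
and none of the three conditions of \cite{BP} recalled above gives the answer. In every positive
characteristic we exhibit a covering of smooth surfaces which satisfies all three and does not
even preserve semistability. For a nearby polarization the same covering preserves stability
(Proposition \ref{example}). The right condition is obtained by replacing the connectedness of the
fiber product with the stability of its structure sheaf (Definition \ref{def-stable}).

Our main result is as follows (see Theorem \ref{thm-char}):

\begin{theorem}\label{thmA}
For an arbitrary covering $f:Y\lra X$, the following two statements are equivalent:
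\begin{enumerate}
\item The pullback $f^*E$ is stable for every stable sheaf $E$ on $X$.

\item The structure sheaf of $Y\times_X Z$ is stable for every covering $Z\lra X$.
\end{enumerate}
They remain equivalent if ``stable'' is replaced by ``semistable'' throughout.
\end{theorem}

When $k(Y)$ is a simple extension of $k(X)$, it is enough to test (2) on a single $Z$, and it then
amounts to finitely many inequalities (Lemma \ref{test}). For separable $f$ this recovers the known
theorem (Proposition \ref{separable}). When $\dim X\geq 2$ we also determine exactly how unstable the
pullback of a stable sheaf can be (Theorem \ref{thm-char}).

The main ingredient is a theorem on tensor products. In positive characteristic, the tensor
product of two semistable sheaves can be unstable \cite{Gi}. It is semistable if the ranks are small
compared with $p$ \cite{IMP}. By the theorem of Ramanan and Ramanathan \cite{RR}, it is also semistable if
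\emph{both} factors are strongly semistable, which means that all their Frobenius pullbacks are
semistable. We show that this hypothesis is needed on one factor only (see Corollary \ref{cor-tensor}):

\begin{theorem}\label{thmB}
A torsion-free sheaf $W$ on $X$ is strongly semistable if and only if $V\otimes W$ is semistable for
every semistable sheaf $V$. More generally, for all nonzero torsion-free $V$ and $W$,
$$
\mmax(V\otimes W)\,\leq\,\mmax(V)+\Lmax(W),
$$
where $\Lmax(W)$ is the supremum of the normalized maximal slopes of the pullbacks of $W$ to
coverings of $X$.
\end{theorem}

The method of \cite{RR} uses the instability flag of Kempf \cite{Ke}, which in general is defined
only over an inseparable extension of $k(X)$. We apply it to the factor $W$ alone. The other factor
is treated beforehand with the Harder--Narasimhan filtration of a Kronecker module, which is always
defined over $k(X)$, and with the determinantal semi-invariants of \cite{DW}, \cite{DZ}. (Such
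filtrations are applied to tensors, for a different purpose, in \cite{ALP}.) For Theorem \ref{thmA}
we need a version of Theorem \ref{thmB} for modules over an algebra; this is Theorem \ref{thm-tensor}.

Two consequences are given in Section \ref{sec-insep}. A purely inseparable covering of degree $p$
preserves stability if and only if its relative canonical divisor has positive degree. Also, the
sufficient condition of Mehta and Ramanathan is necessary: on a smooth $X$, the Frobenius morphism
preserves semistability if and only if $\mmax(\Omega_X)\leq 0$, and it preserves stability if and
only if $\mmax(\Omega_X)<0$.

\section{Stable coverings}\label{sec-stable}

Put $n=\dim X\geq 1$ and $K=k(X)$. An open subset of $X$ is \emph{big} if its complement has
codimension at least two. Slopes do not change on restriction to a big open subset. Any finite
collection of coverings is flat over some big open subset, and any finite collection of torsion-free
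sheaves on them is locally free over some big open subset. We work over such subsets without further
mention. In particular, pullbacks and tensor products are taken modulo torsion. A sheaf is stable if
it is torsion-free and all its nonzero subsheaves of smaller rank have smaller slope.

For a covering $g:Z\lra X$ and a nonzero torsion-free sheaf $M$ on $Z$, we use the normalized degree
and slope
$$
\deg M\,=\,\frac{c_1(M)\cdot (g^*H)^{n-1}}{\deg g},\qquad \mu(M)\,=\,\frac{\deg M}{\rk M}.
$$
As usual, $\mmax$ and $\mmin$ are the extreme slopes of the Harder--Narasimhan filtration. With this
normalization, $\mu(g^*E)=\mu(E)$ for $E$ on $X$. From
$c_1(g_*M)=g_*c_1(M)+(\rk M)\,c_1(g_*\cO_Z)$ we get
\begin{equation}\label{push}
\mu(g_*M)\,=\,\mu(M)+\mu(g_*\cO_Z).
\end{equation}

Let $f:Y\lra X$ and $g:Z\lra X$ be coverings. The scheme $S=Y\times_X Z$ may be reducible and
nonreduced. Denote its projections to $Y$, $Z$ and $X$ by $p_Y$, $p_Z$ and $q$. For a coherent sheaf
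$N$ on $S$ such that $q_*N$ has positive rank and is torsion-free in codimension one, define
$$
\nu(N)\,:=\,\mu(q_*N)-\mu(q_*\cO_S).
$$
Since $q_*\cO_S=f_*\cO_Y\otimes g_*\cO_Z$, formula \eqref{push} gives
\begin{equation}\label{nu}
\mu(p_{Z*}N)\,=\,\nu(N)+\mu(f_*\cO_Y),\qquad \mu(p_{Y*}N)\,=\,\nu(N)+\mu(g_*\cO_Z).
\end{equation}
Hence, by the projection formula, for $M$ on $Z$ we have
\begin{equation}\label{twist}
\nu(N\otimes p_Z^*M)\,=\,\nu(N)+\mu(M),
\end{equation}
and the same holds with $Y$ in place of $Z$.

An ideal sheaf $\cI\subset\cO_S$ will be called \emph{nontrivial} if
$0<\rk q_*\cI<\rk q_*\cO_S$.

\begin{definition}\label{def-stable}
The sheaf $\cO_S$ is \emph{stable} (respectively, \emph{semistable}) if $\nu(\cI)<0$ (respectively,
$\nu(\cI)\leq 0$) for every nontrivial ideal sheaf $\cI$. The covering $f$ is called \emph{stable}
(respectively, \emph{semistable}) if $\cO_{Y\times_X Z}$ is so for every covering $Z$ of $X$.
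We write
$$
\delta(f)\,:=\,\sup\nu(\cI)\,\geq\, 0,
$$
the supremum being taken over all $Z$ and all ideal sheaves $\cI\subset\cO_{Y\times_X Z}$ of positive rank.
\end{definition}

Thus $f$ is semistable if and only if $\delta(f)=0$. Saturating $\cI$ does not decrease $\nu(\cI)$,
so only saturated ideal sheaves matter. These correspond bijectively to the ideals of the Artinian
algebra $k(Y)\otimes_K k(Z)$. Note also that $\nu(\cI)$ is unchanged if $\cI$ is pulled back by a
covering $Z'\lra Z$.

For a saturated $\cI$ put $\epsilon(\cI)=\rk(q_*\cI)\,\nu(\cI)$, with $\epsilon(0)=0$. For a fixed $Z$ the
values of $\epsilon$ are discrete and bounded above. If $\cI+\cI'$ denotes the saturated sum, then
\begin{equation}\label{super}
\epsilon(\cI+\cI')+\epsilon(\cI\cap\cI')\,\geq\,\epsilon(\cI)+\epsilon(\cI').
\end{equation}
So in any nonempty collection of saturated ideals that is closed under sums and intersections, the
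members maximizing $\epsilon$ are again closed under sums and intersections. In particular, there is
a largest one.

Let $Z_0$ be the normalization of $X$ in a normal closure of $k(Y)/K$. Let $Z_e$ be the normalization
of $X$ in $k(Z_0)^{1/p^e}$, with $Z_e=Z_0$ if $p=0$.

\begin{lemma}\label{test}
The covering $f$ is stable if and only if $\cO_{Y\times_X Z_e}$ is stable for all $e\geq 0$. If the extension
$k(Y)/K$ is generated by one element, then it is enough to take $e=0$. The same statements hold for semistability.
\end{lemma}

\begin{proof}
Suppose that $\cI$ is a nontrivial saturated ideal on some $Y\times_X Z$ with $\epsilon(\cI)\geq 0$.
After enlarging $Z$ we may assume that it is a Galois covering of some $Z_e$. The ideal of
$k(Y)\otimes_K k(Z)$ given by $\cI$ lies in a maximal ideal $\mathfrak m$. This $\mathfrak m$ comes
from an embedding of $k(Y)$ in $k(Z_0)$, so it is invariant under ${\rm Gal}(Z/Z_e)$. Let $\cI'$ be
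the largest maximizer of $\epsilon$ among the ideals contained in $\mathfrak m$. It is nontrivial,
and $\epsilon(\cI')\geq\epsilon(\cI)$. Being unique, it is Galois invariant, so it descends to
$Y\times_X Z_e$. This proves the first statement, for both stability and semistability.

If $k(Y)=K[t]/(P)$, then the ideals of $k(Y)\otimes_K k(Z)$ are generated by the monic divisors of
$P$. All of these have coefficients in $k(Z_0)$, which proves the second statement.
\end{proof}

The next proposition shows that, for separable coverings, Definition \ref{def-stable} reduces to the
notion of genuine ramification in \cite{BP} (genuine ramification in codimension one, in the
terminology of \cite{PW}).

\begin{proposition}\label{separable}
A separable covering $f:Y\lra X$ is always semistable. It is stable if and only if it does not factor
through a covering $X'\lra X$, of degree at least two, which is \'etale in codimension one.
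\end{proposition}

\begin{proof}
Take $Z=Z_0$, and put $G={\rm Gal}(Z/X)$ and $G_1={\rm Gal}(Z/Y)$. The components of $Y\times_X Z$ are
the graphs of the $X$--morphisms $Z\lra Y$, and $G$ permutes them transitively. The saturated ideals
correspond to sets of components, and $\epsilon$ is $G$--invariant. The largest maximizer of
$\epsilon$ is $G$--invariant, so it is either the zero ideal or the unit ideal. Therefore
$\epsilon\leq 0$, and $f$ is semistable.

Assume that $f$ is not stable. The minimal nonzero saturated ideals $\cI_1,\cdots,\cI_s$ with
$\epsilon=0$ intersect pairwise trivially and are permuted by $G$. Their supports therefore
partition the set of components into $s\geq 2$ blocks. The inclusion
$\bigoplus_j q_*\cI_j\subset q_*\cO_S$ is between sheaves of the same rank and degree, so it is an
isomorphism in codimension one. Hence components lying in different blocks do not meet over any
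divisor of $Z$. On the other hand, if $\tau\in G$ fixes a divisor of $Z$ pointwise, then the graphs of
$\sigma$ and $\sigma\circ\tau$ meet over that divisor for each $\sigma:Z\lra Y$. So the normal subgroup
$G_2\subset G$ generated by the inertia groups of divisors preserves every block. It follows that
$G_1G_2\neq G$, and we may take $X'=Z/G_1G_2$.

Conversely, suppose that $X'$ exists. Over a big open subset, $X'\times_X Z$ is a disjoint union of
copies of $Z$. Then $\cO_{Y\times_X Z}$ is a direct sum of two nontrivial ideals there, and it is not stable.
\end{proof}

\section{Slopes of tensor products}

Let $W$ be a nonzero torsion-free sheaf on $X$, with generic fiber $W_K$, and let
$$
R\,\subset\,\End_K(W_K)
$$
be a $K$--subalgebra containing the identity. For a torsion-free sheaf $V$ and a covering $g$, the algebra $R$ acts
on the generic fibers of $V\otimes W$ and $g^*W$. A subsheaf of either of them will be called an
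\emph{$R$--subsheaf} if its generic fiber is preserved by $R$. As $K$ is infinite, $R$ is spanned by its
group of units $R^\times$, so it is enough to check invariance under $R^\times$.

This section is devoted to the following statement.

\begin{theorem}\label{thm-tensor}
Let $A\subset V\otimes W$ be a nonzero $R$--subsheaf. Then there are a covering $g:Z\lra X$ and a nonzero
$R$--subsheaf $W'\subset g^*W$ such that
$$
\mu(A)\,\leq\,\mmax(V)+\mu(W').
$$
\end{theorem}

The point is that $\mmax(V)$ is computed on $X$, and not on $Z$. We need two lemmas. The first one is
the argument of \cite{RR}, keeping track of the action of $R$.

\begin{lemma}\label{line}
Let $d,m\geq 1$, and let $\ell\subset\Sym^d(W\otimes_k k^m)$ be a subsheaf of rank one whose generic fiber
is preserved by $R^\times$. Then there are a covering $g$ and a nonzero $R$--subsheaf $W'\subset g^*W$
with $\deg\ell\leq d\,\mu(W')$.
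\end{lemma}

\begin{proof}
Let $w=\rk W$, let $\overline K$ be an algebraic closure of $K$, and let $x$ span $\ell_K$. Put
$U=\Sym^d(k^w\otimes k^m)$. A basis of $W_K\otimes\overline K$ identifies $x$ with an element of
$U\otimes\overline K$. We claim that, for a suitable basis, the following data exist:
\begin{enumerate}
\item a coordinate flag $0=F_0\subset F_1\subset\cdots\subset F_s=k^w$, with stabilizer $P\subset\GL_w$, such
that $P(\overline K)$ contains the stabilizer of the line $\overline Kx$;

\item a $P$--submodule $U'\subset U$ with $x\in U'\otimes\overline K$;

\item a homogeneous polynomial $\Phi$ on $U'$, of degree $e>0$, such that $\Phi(x)\neq 0$ and
$\Phi(\gamma y)=\chi(\gamma)\Phi(y)$ for $\gamma\in P$, where
$$
\chi\,=\,\prod_{i=1}^s\big({\det}_{F_i/F_{i-1}}\big)^{n_i},\qquad n_1\geq\cdots\geq n_s\geq 0.
$$
\end{enumerate}

If $x$ is semistable for $\SL_w$, take $s=1$, $U'=U$, and a homogeneous invariant $\Phi$ with
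$\Phi(x)\neq 0$. Otherwise let $\lambda$ be an optimal destabilizing one-parameter subgroup of $\SL_w$ for
$x$, and choose the basis so that $\lambda$ is diagonal with decreasing weights. The associated parabolic
subgroup depends only on the line $\overline Kx$ \cite[Theorem 3.4 and Corollary 3.5]{Ke}, and it is its
own normalizer. This gives (1). Let $j>0$ be the smallest $\lambda$--weight occurring in $x$, and let $U'$ be
the sum of the weight spaces of weight at least $j$. By \cite[Proposition 1.12]{RR}, there is a homogeneous
polynomial on the weight $j$ quotient of $U'$ which does not vanish at the image of $x$, and which
transforms under $P\cap\SL_w$ by a positive multiple of the character dual to $\lambda$. Let $\Phi$ be its
pullback to $U'$. Then $n_1\geq\cdots\geq n_s$.

In both cases $\Phi$ can be taken to be defined over $k$, because the formation of semi-invariants commutes
with extension of the field. On the diagonal torus, $\chi$ is a sum of $e$ weights of $U$. Therefore all $n_i$ are
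nonnegative, and
\begin{equation}\label{sum}
\sum_i n_i\dim (F_i/F_{i-1})\,=\,ed.
\end{equation}
This proves the claim.

Choose a covering $g:Z\lra X$ such that the basis is defined over $k(Z)$. The flag gives saturated
subsheaves $W_i\subset g^*W$, and they are $R$--subsheaves by (1). Over a big open subset they define
a principal $P$--bundle. By (2), the line bundle $g^*\ell$ lies in the subbundle associated to $U'$. So $\Phi$
produces a nonzero homomorphism
$$
g^*\ell^{\otimes e}\,\lra\,\bigotimes_i\det(W_i/W_{i-1})^{\otimes n_i}.
$$
Setting $n_{s+1}=0$ and using \eqref{sum}, we obtain
$$
e\deg\ell\,\leq\,\sum_{i=1}^s(n_i-n_{i+1})\deg W_i\,\leq\, ed\,\max_i\mu(W_i). \qedhere
$$
\end{proof}

A \emph{Kronecker module} will mean a $K$--linear map $\psi:{\mathbf A}\lra{\mathbf B}\otimes_K W_K$, where
$\mathbf A$ and $\mathbf B$ are $K$--vector spaces of finite dimensions $a$ and $b$. A submodule is a pair of
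subspaces $({\mathbf A}',{\mathbf B}')$ with $\psi({\mathbf A}')\subset{\mathbf B}'\otimes W_K$. Kronecker
modules form an abelian category in which every object has finite length. We equip it with the slope $a/(a+b)$.
Every Kronecker module then has a unique Harder--Narasimhan filtration over $K$.

\begin{lemma}\label{kronecker}
Let $A$ and $B$ be nonzero torsion-free sheaves on $X$, with an $R$--module structure on $A_K$ extending its $K$--vector space structure. Let
$\psi:A\lra B\otimes W$ be a homomorphism whose generic fiber is $R$--linear and is a semistable Kronecker
module. Then there are a covering $g$ and a nonzero $R$--subsheaf $W'\subset g^*W$ with
$\mu(A)\leq\mu(B)+\mu(W')$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the ranks of $A$ and $B$. The module $\psi_K$ stays semistable over any finite
extension $K'$ of $K$, separable or not. Indeed, $\psi_K\otimes K'$, viewed over $K$, is a direct sum of
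copies of $\psi_K$, and a destabilizing submodule over $K'$ would destabilize this sum over $K$. So
$\psi_K$ is semistable over $\overline K$.

By King's criterion \cite[Proposition 3.1]{Ki}, some homogeneous $\SL_a\times\SL_b$--invariant polynomial of
positive degree does not vanish at $\psi_K$. In every characteristic these invariants are spanned by
determinants of the following form \cite{DW}, \cite{DZ}. Take positive integers $u,v$ with $au=bv=:d$, and
take $T\in W_K^\vee\otimes\Hom(k^u,k^v)\otimes\overline K$. Contraction with $T$ gives a linear map
$$
\psi_T\,:\,A_{\overline K}\otimes k^u\,\lra\, B_{\overline K}\otimes k^v,
$$
and the invariant is $\det\psi_T$. We may therefore fix $u$ and $v$ such that the polynomial
$T\longmapsto\det\psi_T$, which is homogeneous of degree $d$, is not zero.

This polynomial is a nonzero homomorphism
$$
(\det A)^{\otimes u}\otimes(\det B)^{\otimes -v}\,\lra\,\Sym^d(W\otimes k^{uv}).
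$$
For $\gamma\in R^\times$ we have $(1\otimes\gamma)\circ\psi_K=\psi_K\circ\gamma$, so $\gamma$ multiplies this
homomorphism by the scalar $\det(\gamma|_{A_K})^u$. Lemma \ref{line} thus applies to its image, and it gives
$u\deg A-v\deg B\leq d\,\mu(W')$. Now divide by $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tensor}]
We may assume that $A$ has the largest slope among the nonzero $R$--subsheaves of $V\otimes W$.
Consider the Harder--Narasimhan filtration of the Kronecker module $A_K\lra V_K\otimes W_K$. It defines
saturated subsheaves
$$
0=A_0\subset A_1\subset\cdots\subset A_s=A,\qquad 0=V_0\subset V_1\subset\cdots\subset V_s=V,
$$
with $A_i\subset V_i\otimes W$. Each $\gamma\in R^\times$ acts on the set of submodules by
$({\mathbf A}',{\mathbf B}')\longmapsto(\gamma{\mathbf A}',{\mathbf B}')$, preserving inclusions and dimensions.
The filtration being unique, every $A_i$ is an $R$--subsheaf. Consequently,
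\begin{equation}\label{ends}
\deg(A/A_i)\,\geq\,\mu(A)\rk(A/A_i),\qquad \deg V_i\,\leq\,\mmax(V)\rk V_i .
\end{equation}

Let $a_i$ and $b_i$ be the ranks of $\overline A_i=A_i/A_{i-1}$ and $\overline V_i=V_i/V_{i-1}$. Put
$$
t_i\,=\,\frac{a_i}{a_i+b_i},\qquad c_i\,=\,(1-t_i)a_i\,=\,t_ib_i,\qquad c\,=\,\sum_ic_i .
$$
We have $1\geq t_1>\cdots>t_s\geq 0$. Moreover $c>0$. Indeed, otherwise every $t_i$ is $1$ or $0$; then
$(A_K,0)$ is a submodule, which is absurd because $A_K\lra V_K\otimes W_K$ is injective.

For each $i$ with $c_i>0$, apply Lemma \ref{kronecker} to $\overline A_i\lra\overline V_i\otimes W$. Among the
finitely many $R$--subsheaves so obtained, let $W'$ be one of the largest slope. Multiplying the inequality of the
lemma by $c_i$ we get
\begin{equation}\label{graded}
(1-t_i)\deg\overline A_i\,\leq\, t_i\deg\overline V_i+c_i\,\mu(W').
\end{equation}
If $c_i=0$, then all three terms in \eqref{graded} vanish. So \eqref{graded} holds for all $i$.

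Set $t_0=1$ and $t_{s+1}=0$. Summation by parts, together with \eqref{ends}, gives
\begin{align*}
\sum_i(1-t_i)\deg\overline A_i&\,=\,\sum_i(t_{i-1}-t_i)\deg(A/A_{i-1})\,\geq\, c\,\mu(A),\\
\sum_it_i\deg\overline V_i&\,=\,\sum_i(t_i-t_{i+1})\deg V_i\,\leq\, c\,\mmax(V).
\end{align*}
The theorem follows by adding the inequalities \eqref{graded} and dividing by $c$.
\end{proof}

Define $\Lmax(W)=\sup_g\mmax(g^*W)$, where $g$ runs over all coverings of $X$. Separable pullback
preserves Harder--Narasimhan filtrations, and in positive characteristic every covering is dominated by a
separable covering of a Frobenius iterate of $X$. So $\Lmax$ is the invariant of \cite{La1} defined by Frobenius
pullbacks, and $W$ is strongly semistable exactly when $\Lmax(W)=\mu(W)$. In characteristic zero,
$\Lmax=\mmax$.

\begin{corollary}\label{cor-tensor}
For all nonzero torsion-free sheaves $V$ and $W$ on $X$,
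$$
\mmax(V\otimes W)\,\leq\,\mmax(V)+\Lmax(W).
$$
Moreover, $\Lmax(W)$ is the supremum of $\mmax(V\otimes W)-\mu(V)$ over all semistable $V$. In particular,
$W$ is strongly semistable if and only if $V\otimes W$ is semistable for every semistable $V$.
\end{corollary}

\begin{proof}
The inequality is Theorem \ref{thm-tensor} with $R=K$. Let $\sigma\leq\Lmax(W)$ be the supremum in the
statement. Using the Harder--Narasimhan filtration of $V$ we see that $\mmax(V\otimes W)\leq\mmax(V)+\sigma$ for every $V$.
Take a covering $g:Z\lra X$ and a nonzero subsheaf $B\subset g^*W$. For all $j\geq 1$ we have
$g_*(B^{\otimes j})\subset g_*\cO_Z\otimes W^{\otimes j}$. Hence, by \eqref{push},
$$
j\mu(B)+\mu(g_*\cO_Z)\,\leq\,\mmax(g_*\cO_Z)+j\sigma .
$$
Letting $j$ tend to infinity we get $\mu(B)\leq\sigma$. Thus $\Lmax(W)\leq\sigma$.
\end{proof}

\section{Pullback of stable sheaves and stable coverings}

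\begin{proposition}\label{bound}
For any covering $f:Y\lra X$ and any nonzero torsion-free sheaf $E$ on $X$,
$$
\mmax(f^*E)\,\leq\,\mmax(E)+\delta(f).
$$
In particular, a semistable covering preserves semistability.
\end{proposition}

\begin{proof}
Take $W=f_*\cO_Y$ and $R=k(Y)$. For a covering $g:Z\lra X$ we have $g^*W=p_{Z*}\cO_{Y\times_X Z}$, and the
saturated $R$--subsheaves of $g^*W$ are the direct images of the saturated ideal sheaves.

If $A\subset f^*E$ is a nonzero subsheaf, then $f_*A$ is an $R$--subsheaf of $E\otimes W$. By Theorem
\ref{thm-tensor}, \eqref{push} and \eqref{nu}, there is an ideal sheaf $\cI$ of positive rank on some $Y\times_X Z$ with
$$
\mu(A)+\mu(f_*\cO_Y)\,\leq\,\mmax(E)+\nu(\cI)+\mu(f_*\cO_Y). \qedhere
$$
\end{proof}

\begin{theorem}\label{thm-suff}
A stable covering $f:Y\lra X$ preserves stability.
\end{theorem}

\begin{proof}
Let $E$ be a stable sheaf on $X$. By Proposition \ref{bound}, the pullback $f^*E$ is semistable. Assume that it
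is not stable. Then there is an exact sequence
$$
0\,\lra\, A\,\lra\, f^*E\,\lra\, B\,\lra\, 0
$$
in which $A$ and $B$ are nonzero and semistable of slope $\mu(E)$. Let $p_1$ and $p_2$ be the two projections of
$S=Y\times_X Y$ to $Y$, and consider the composition
$$
\psi\,:\,p_1^*A\,\lra\, p_1^*f^*E\,=\,p_2^*f^*E\,\lra\, p_2^*B .
$$

If $\psi$ vanishes over the generic point of $X$, then $p_1^*A=p_2^*A$ there. By faithfully flat descent for
$k(Y)/K$, the subsheaf $A$ is then the pullback of a saturated subsheaf of $E$. This contradicts the stability of $E$.
So the image $N$ of $\psi$ has positive rank. We will estimate $\nu(N)$ in two ways. Both times we apply Theorem
\ref{thm-tensor} on $Y$, with $R$ given by the action of $k(Y)\otimes_K k(Y)$.

Let $N'$ be the kernel of $\psi$. If it is nonzero, then $p_{1*}N'$ is a nonzero $R$--subsheaf of
$A\otimes p_{1*}\cO_S$. As $A$ is semistable, Theorem \ref{thm-tensor} and \eqref{nu} give
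$\nu(N')\leq\mu(A)+\delta(f)=\mu(E)$. But $\nu(p_1^*A)=\mu(E)$ by \eqref{twist}. Therefore, whether or not $N'$ is zero,
\begin{equation}\label{lower}
\nu(N)\,\geq\,\mu(E).
\end{equation}

Let $\cJ\subset\cO_S$ be the ideal of the diagonal. The restriction of $\psi$ to the diagonal is zero, so
$p_{2*}N$ is an $R$--subsheaf of $B\otimes p_{2*}\cJ$. For a covering $h:Z\lra Y$, the sheaf $h^*p_{2*}\cJ$ is the
direct image of the ideal of the graph of $h$ in $Y\times_X Z$. Theorem \ref{thm-tensor} and \eqref{nu} thus produce
such an $h$, and an ideal sheaf $\cI$ of positive rank contained in the ideal of its graph, such that
$$
\nu(N)\,\leq\,\mu(B)+\nu(\cI).
$$
The ideal $\cI$ is nontrivial and $f$ is stable, so $\nu(\cI)<0$. Hence $\nu(N)<\mu(E)$, which contradicts \eqref{lower}.
\end{proof}

We also record a convenient sufficient condition for coverings of height one.

\begin{proposition}\label{heightone}
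Assume that $p>0$ and $k(Y)^p\subset K$. If $\Lmax(\Omega_{Y/X})\leq 0$, then $f$ preserves semistability. If
$\Lmax(\Omega_{Y/X})<0$, then $f$ preserves stability.
\end{proposition}

\begin{proof}
For a saturated subsheaf $A\subset f^*E$ with quotient $B$, the canonical relative connection on $f^*E$ induces a
homomorphism $A\lra B\otimes\Omega_{Y/X}$. If it is zero, then $A$ descends to $X$, by Cartier descent for the
extension $k(Y)/K$. By Corollary \ref{cor-tensor}, it is zero as soon as
$$
\mmin(A)\,>\,\mmax(B)+\Lmax(\Omega_{Y/X}).
$$
For the first statement, apply this to the maximal destabilizing subsheaf of $f^*E$. For the second, apply it to a
saturated subsheaf of slope $\mu(E)$ of the semistable sheaf $f^*E$.
\end{proof}

\section{Characterization of stable coverings}

For the converse we need, on every covering of $X$, a sheaf whose direct image is stable. It will be an
elementary modification of the trivial bundle of rank two. We start with some linear algebra.

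Let $R$ be a finite dimensional commutative $k$--algebra. For $h\in R$, define
$$
\pi_h\,:\,R\oplus R\,\lra\, R,\qquad (u,v)\,\longmapsto\, v-hu .
$$

\begin{lemma}\label{linear}
Let $F\subset R\oplus R$ be a $k$--subspace of dimension $r$. For general $h$ we have $\dim\pi_h(F)\geq r/2$, and
the inequality is strict unless $F=I\oplus I$ for an ideal $I$ of $R$.
\end{lemma}

\begin{proof}
Put $\Gamma_h=\ker\pi_h$, and let $s$ be the dimension of $F\cap\Gamma_h$ for general $h$. After an $R$--linear
change of coordinates $(u,v)\longmapsto(u,v-h_0u)$, we may assume that $\dim (F\cap\Gamma_0)=s$. A general $h$ is a unit, so
$\Gamma_0\oplus\Gamma_h=R\oplus R$. Hence $2s\leq r$, which is the stated inequality.

Suppose that $2s=r$. Write $F\cap\Gamma_0=F_1\oplus 0$, and let $F_2$ be the second projection of $F$. Both $F_1$ and $F_2$ have
dimension $s$. For general $h$ we have $F=(F\cap\Gamma_0)\oplus(F\cap\Gamma_h)$, and therefore $(h^{-1}v,v)\in F$ for
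every $v\in F_2$. Taking differences for two general values of $h$, we obtain $RF_2\subset F_1$. A comparison of dimensions
shows that $F_1=F_2$ is an ideal $I$. It follows that $F=I\oplus I$.
\end{proof}

\begin{proposition}\label{direct}
Assume that $n\geq 2$. For every covering $g:Z\lra X$ there is a torsion-free sheaf $M$ of rank two on $Z$ such that
$g_*M$ is stable.
\end{proposition}

\begin{proof}
Put $\cR=g_*\cO_Z$, $m=\deg g$ and $E_0=\cR\oplus\cR$. For a sheaf $F$ on $X$ write
$$
d_0(F)\,=\,\deg F-\mu(E_0)\rk F.
$$
Choose $C\geq 0$ such that $d_0(F)\leq C$ for all $F\subset E_0$, and choose $c\geq 0$ such that
$\cR\otimes H^c$ is globally generated. Since $n\geq 2$, there is a prime divisor $D\subset X$ with
\begin{equation}\label{bigD}
\deg D\,>\,2C+c\deg H .
\end{equation}
In the rest of the proof, $F\subset E_0$ denotes a saturated subsheaf of rank $r$ with $0<r<2m$. At a general
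point $x\in D$, the fiber $F_x$ is a subspace of $\cR_x\oplus\cR_x$.

We first show that if $d_0(F)\geq 0$, then for general $x\in D$ the subspace $F_x$ is not of the form $I\oplus I$ with $I$ an
ideal. As $k(Z)$ is a field, $F$ is not preserved by the algebra of $2\times 2$ matrices over $\cR$. So some
matrix with entries in $H^0(X,\cR\otimes H^c)$ induces a nonzero homomorphism
$F\lra(E_0/F)\otimes H^c$. Let $Q$ be its image. If the assertion fails, this homomorphism vanishes along $D$, and
$Q(D)\otimes H^{-c}\subset E_0/F$. Since $d_0(F)\geq 0$, every quotient of $F$ has $d_0\geq -C$, and every subsheaf of
$E_0/F$ has $d_0\leq C$. Hence $\deg D-c\deg H\leq 2C$, contrary to \eqref{bigD}.

Let $\mathbb P$ be the total space of $\cR$ over the open subset of $D$ along which $\cR$ is locally free. It is an irreducible
variety. Call a point $(x,h_x)\in\mathbb P$ \emph{good} for $F$ if $E_0/F$ is locally free at $x$ and
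$\dim\pi_{h_x}(F_x)\geq r/2$, with strict inequality in case $d_0(F)\geq 0$. By Lemma \ref{linear} and the previous
paragraph, the good points for any $F$ contain a dense open subset of $\mathbb P$.

By Grothendieck's lemma \cite[Lemma 1.7.9]{HL}, those $F$ that satisfy
\begin{equation}\label{family}
d_0(F)\,\geq\,-m\deg D
\end{equation}
are parametrized by a scheme $\mathcal Q$ of finite type. Being good is a constructible condition on
${\mathcal Q}\times\mathbb P$. Take a positive integer $t>\dim\mathcal Q$. Consider the $t$--tuples of points of $\mathbb P$ for which there is an
$F\in\mathcal Q$ such that no entry is good for $F$. They form a set of dimension at most
$$
\dim{\mathcal Q}+t(\dim{\mathbb P}-1)\,<\,t\dim{\mathbb P}.
$$
So a general $t$--tuple $(x_i,h_i)_{1\leq i\leq t}$ has a good entry for each $F\in\mathcal Q$. The points $x_i$ are distinct,
because $\dim D\geq 1$. Choose a section $h$ of $\cR|_D$, over an affine open subset of $D$ containing all the $x_i$, with
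$h(x_i)=h_i$. Define
$$
E\,:=\,\ker\big(E_0\,\lra\, E_0\otimes k(D)\,\stackrel{\pi_h}{\lra}\,\cR\otimes k(D)\big).
$$
This is a coherent $\cR$--submodule of $E_0$, so $E=g_*M$ for a subsheaf $M\subset\cO_Z^{\oplus 2}$ of rank two. We have
$\mu(E)=\mu(E_0)-\frac12\deg D$.

Every nonzero proper saturated subsheaf of $E$ is of the form $F\cap E$. If $\rho$ is the rank of $\pi_h$ on $F\otimes k(D)$, then
\begin{equation}\label{excess}
\deg(F\cap E)-r\mu(E)\,=\,d_0(F)-(\rho-r/2)\deg D .
\end{equation}
If \eqref{family} fails, then \eqref{excess} is negative because $r/2<m$. If \eqref{family} holds, then some
$(x_i,h_i)$ is good for $F$, so $\rho\geq r/2$ by semicontinuity. Thus \eqref{excess} is negative when $d_0(F)<0$. Finally, when
$d_0(F)\geq 0$ we have $\rho\geq(r+1)/2$, and \eqref{excess} is at most $C-\frac12\deg D<0$. Therefore $E$ is stable.
\end{proof}

If the pullback of a sheaf by a covering is stable, then so is the sheaf itself. Hence, if $f$ preserves stability and
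factors through a covering $X'\lra X$, then $X'\lra X$ preserves stability as well. The same is true for semistability.

\begin{theorem}\label{thm-char}
A covering $f:Y\lra X$ preserves stability if and only if it is stable. It preserves semistability if and only if it is
semistable. If $n\geq 2$, then
$$
\sup_E\,\big(\mmax(f^*E)-\mu(E)\big)\,=\,\delta(f),
$$
where $E$ runs over all stable sheaves on $X$.
\end{theorem}

\begin{proof}
Proposition \ref{bound} and Theorem \ref{thm-suff} give the two ``if'' statements and the inequality $\leq$.

Let $n\geq 2$. Take a covering $g:Z\lra X$ and an ideal sheaf $\cI$ of positive rank on $Y\times_X Z$. Let $E=g_*M$ be the
stable sheaf of Proposition \ref{direct}. Then $f^*E=p_{Y*}p_Z^*M$ contains the subsheaf
$A=p_{Y*}(\cI\otimes p_Z^*M)$. By \eqref{nu}, \eqref{twist} and \eqref{push},
$$
\mu(A)\,=\,\nu(\cI)+\mu(M)+\mu(g_*\cO_Z)\,=\,\nu(\cI)+\mu(E).
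$$
If $\cI$ is nontrivial, then $\rk A<\rk E$. All the remaining statements follow in this case.

Now let $n=1$, and assume that $f$ preserves semistability (respectively, stability). If $f$ is separable, use Proposition
\ref{separable}; in the case of stability, $f$ does not factor through a nontrivial \'etale covering by \cite[Theorem 1.1]{BP}.
If $f$ is inseparable, write it as
$$
Y\,\lra\, X_e\,\lra\,\cdots\,\lra\, X_1\,\lra\, X,\qquad e\geq 1,
$$
where the first map is separable and the others are Frobenius morphisms. In genus at least two the Frobenius morphism does
not preserve semistability \cite[Theorem 1]{LP}. In genus one it does not preserve stability, since there are stable bundles
of rank $p$ and degree $1$ but none of rank $p$ and degree $p$ \cite{At}. So the genus of $X$ is at most one (respectively,
zero).

Polarize the surface $X\times{\mathbb P}^1$ by $H\boxtimes\cO(1)$, and take the product of the above factorization with
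${\mathbb P}^1$. The inseparable maps preserve semistability (respectively, stability) by Proposition \ref{heightone}. So does
the separable one, by Proposition \ref{separable} and the ``if'' statements, because
${\mathbb P}^1\times{\mathbb P}^1$ has no nontrivial covering that is \'etale in codimension one. From the case $n=2$ we
conclude that the covering $f\times{\rm id}$ is semistable (respectively, stable). Pulling back an ideal sheaf from $Y\times_X Z$ to
$(Y\times_X Z)\times{\mathbb P}^1$ does not change $\nu$. Hence $f$ is semistable (respectively, stable).
\end{proof}

\begin{remark}
The sheaf $E$ in the above proof may be replaced by its reflexive hull. So Theorem \ref{thm-char} is unchanged if only reflexive
sheaves are allowed. On smooth curves and smooth surfaces it is therefore a statement about vector bundles.
\end{remark}

\section{Inseparable coverings}\label{sec-insep}

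In this section $p>0$. Write $K_{Y/X}=K_Y-f^*K_X$. If $k(Y)^p\subset K$, then $X$ is the quotient of $Y$ by the foliation
$T_{Y/X}=\Omega_{Y/X}^\vee\subset T_Y$, and
\begin{equation}\label{ekedahl}
K_{Y/X}\,=\,(p-1)\,c_1(T_{Y/X}).
\end{equation}
Conversely, every saturated subsheaf of $T_Y$ closed under Lie brackets and $p$-th powers arises in this way; see \cite{Ek}.

\begin{corollary}\label{degp}
Let $f:Y\lra X$ be a covering of degree at least two. If $f$ preserves semistability, then $\deg K_{Y/X}\geq 0$. If $f$ preserves
stability, then $\deg K_{Y/X}>0$. Both converses hold when $f$ is purely inseparable of degree $p$.
\end{corollary}

\begin{proof}
By duality, $(f_*\cO_Y)^\vee=f_*\cO_Y(K_{Y/X})$. So \eqref{push} gives $\deg K_{Y/X}=-2\mu(f_*\cO_Y)$. Let $\Delta$ be the
diagonal of $Y\times_X Y$. From \eqref{nu} we get $\nu(\cO_\Delta)=\frac12\deg K_{Y/X}$. The first two statements now follow by
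applying Theorem \ref{thm-char} to the ideal of $\Delta$. If $f$ is purely inseparable of degree $p$, then $\Omega_{Y/X}$ has
rank one, and the converses follow from \eqref{ekedahl} and Proposition \ref{heightone}.
\end{proof}

For instance, let $n\geq 2$, let $L$ be very ample, and let $Y$ be obtained by extracting a $p$-th root of a general section $s$ of
$L^p$. As $ds$ has no zeros in codimension one, $f_*\cO_Y=\bigoplus_{i=0}^{p-1}L^{-i}$ over a big open subset. So every $X$ of
dimension at least two has purely inseparable coverings that preserve stability.

The next corollary contains the converse of the theorem of Mehta and Ramanathan.

\begin{corollary}\label{frobenius}
Let $X$ be smooth. The following three statements are equivalent:
\begin{enumerate}
\item $\mmax(\Omega_X)\leq 0$.

\item The Frobenius morphism of $X$ preserves semistability.

\item The tensor product of any two semistable sheaves on $X$ is semistable.
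\end{enumerate}
Moreover, the Frobenius morphism preserves stability if and only if $\mmax(\Omega_X)<0$.
\end{corollary}

\begin{proof}
Statement (2) says that $\Lmax=\mmax$ on $X$. It is equivalent to (3) by Corollary \ref{cor-tensor}, and it follows from (1) by
\cite[Theorem 2.1]{MR}. If $\mmax(\Omega_X)<0$, then $\Lmax(\Omega_X)<0$ as well, and Proposition \ref{heightone} shows that stability is
preserved.

Now assume (2), and write the Frobenius morphism as a covering $Y\lra X$. The schemes $Y$ and $X$ are isomorphic, with proportional polarizations, so (2) and (3)
hold on $Y$. Let $\cF\subset T_Y$ be the part of the Harder--Narasimhan filtration with positive slopes. Assume that
$\cF\neq T_Y$. All Harder--Narasimhan slopes of $\cF\otimes\cF$, and of the Frobenius pullback of $\cF$, are positive, while
$\mmax(T_Y/\cF)\leq 0$. So these two sheaves have no nonzero homomorphism to $T_Y/\cF$. Thus $\cF$ is closed under Lie brackets and
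$p$-th powers. The quotient $X'=Y/\cF$ is a covering of $X$ of degree at least $p$, and it preserves semistability. Applying
\eqref{ekedahl} to $Y\lra X$ and to $Y\lra X'$, we get
$$
\deg K_{X'/X}\,=\,(p-1)\deg(T_Y/\cF).
$$
By Corollary \ref{degp} this number is nonnegative. Hence $T_Y/\cF$ is semistable of degree zero, which proves (1). If the Frobenius morphism preserves stability,
then it also preserves semistability, and the number is positive. This is impossible, so in that case $\cF=T_Y$.
\end{proof}

We end with the example announced in the introduction.

\begin{proposition}\label{example}
There are a covering $f:Y\lra X$ of smooth projective surfaces, of degree $2p$, and ample $\mathbb Q$--divisors $H_t$ on $X$, defined
for small $t\in\mathbb Q$, with the following properties:
\begin{enumerate}
\item The map $f$ is surjective on \'etale fundamental groups, and $Y\times_X Y$ is connected. For every $H_t$, the maximal semistable
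subsheaf of $f_*\cO_Y$ is $\cO_X$.

\item For $t<0$ the map $f$ preserves stability. For $t=0$ it preserves semistability but not stability. For $t>0$ it does not
preserve semistability.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C$ be a smooth projective curve of genus two, and let $\phi:C'\lra C$ be its Frobenius covering. Put
$$
X=\Sym^2C,\qquad Y=C'\times C,\qquad Z=C'\times C',
$$
with $f(y,c)=\phi(y)+c$ and $g(z_1,z_2)=\phi(z_1)+\phi(z_2)$. The extension $k(Y)/K$ is simple, its inseparable degree being $p$, and
$Z=Z_0$. The surface $Y$ is the inverse image in $C'\times X$ of the universal divisor in $C\times X$. Hence $Y\times_X Z$ is the
divisor
$$
p\Gamma_1+p\Gamma_2\,\subset\, C'\times Z,
$$
where $\Gamma_i$ is the graph of the $i$-th projection $Z\lra C'$. The conormal bundle of $\Gamma_i$ is the pullback $K_i$ of $K_{C'}$
by that projection, and $\Gamma_1\cap\Gamma_2$ is identified with the diagonal $\Delta\subset Z$.

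Fix $c_0\in C$. Let $H_0$ be the ample divisor $c_0+C$ on $X$, let $\Delta_X\subset X$ be the diagonal, and put $H_t=H_0+t\Delta_X$. Set
$$
e\,=\,\deg K_1\,=\,\deg K_2,\qquad \kappa\,=\,\deg\Delta ,
$$
the degrees being taken with respect to $H_t$. Both $K_1$ and $\Delta$ have intersection number $2$ with the sum of the two rulings of $Z$, and
$(K_1-\Delta)\cdot\Delta=4$. So $e-\kappa$ is a positive multiple of $t$.

The saturated ideals on $Y\times_X Z$ are those of the divisors $i\Gamma_1+j\Gamma_2$, where $0\leq i,j\leq p$. The direct image on $Z$ of the
structure sheaf of such a divisor has rank $i+j$ and degree $\binom i2e+\binom j2e-ij\kappa$. Its slope is therefore
$$
\mu_{i,j}\,=\,-\frac e2+\frac{e(i-j)^2+2(e-\kappa)ij}{2(i+j)} .
$$
By Lemma \ref{test}, the covering $f$ is stable (respectively, semistable) if and only if $\mu_{i,j}>\mu_{p,p}$ (respectively,
$\mu_{i,j}\geq\mu_{p,p}$) for all $(i,j)\neq(0,0),(p,p)$. When $t$ is small, the strict inequality holds for all $i\neq j$. For $i=j$ we have
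$\mu_{i,i}-\mu_{p,p}=(p-i)(\kappa-e)/2$. Statement (2) now follows from Theorem \ref{thm-char}.

The map $f$ is the composition of a universal homeomorphism and the ramified double covering $C\times C\lra X$. This gives the first sentence
of (1). It remains to prove that $\mmax(f_*\cO_Y/\cO_X)<0$. On a surface, $\mmax$ is a supremum of linear functions of the polarization, so it is
convex and hence continuous on the ample cone. We may thus take $t=0$.

The pullback $g^*(f_*\cO_Y/\cO_X)$ is isomorphic to the direct image of the ideal of $\Gamma_1$ in $Y\times_X Z$. Put
$\Gamma=\Gamma_1+\Gamma_2$. This direct image has a filtration whose quotients are $\cO_Z(-\Delta)$ and the direct images $P_s$ of
$\cO(-s\Gamma)|_\Gamma$, for $1\leq s\leq p-1$. Restriction to the two components gives
$$
P_s\,\subset\, L_1^s\oplus L_2^s,\qquad L_i\,=\,K_i(-\Delta).
$$
Here $\deg P_s=-\kappa$ and $P_s\cap L_i^s=L_i^s(-\Delta)$. The line bundles $L_1^s$ and $L_2^s$ have degree zero and are not isomorphic. So a rank
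one subsheaf of $P_s$ of nonnegative degree can neither project nontrivially to both summands, nor lie in one of them. Consequently
$\mmax(P_s)<0$ for every $s$, and the proof is complete.
\end{proof}

\end{document}
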